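\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Universality for two coupled random matrices]
{Hard edge universality for products of two coupled random matrices with finite variance}
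\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the product of two real or complex random matrices whose corresponding entries are correlated, and prove that the joint limit law of its smallest singular values is the same as for Gaussian entries. For the interpolating model of Akemann and Strahov we need only finite variance, and the coupling may depend on the dimension in any way. Thus the Meijer G-kernel, the Bessel kernel and the critical kernel between them are universal. Finitely many exceptional rows are allowed, which proves a conjecture of D.-Z.~Liu in all four of its regimes. We also show that the uniformity required of dimension-dependent entry laws cannot be omitted. When the two factors are adjoint we obtain the Tao--Vu limit theorem for the least singular value with no moment beyond the second. The main step is a law of large numbers for the angles between the null spaces of two correlated matrices.
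\end{abstract}
\maketitle

\section{Introduction}
Much of what is known about the local statistics of singular values of matrix products comes from exact formulae. For independent complex Gaussian factors the squared singular values are determinantal, by the work of Akemann, Ipsen and Kieburg \cite{AIK}. Kuijlaars and Zhang \cite{KZ} computed their limit at the origin, the hard edge, and found the Meijer G-kernels.

Akemann and Strahov \cite{AS} extended this picture to the two dependent factors
\begin{equation}\label{model}
X_1=\tfrac1{\sqrt2}\,(A-i\sqrt\mu\,B),\qquad X_2=\tfrac1{\sqrt2}\,(A^*-i\sqrt\mu\,B^*),
\end{equation}
where $A$ and $B$ are independent complex Gaussian matrices of size $N\times(N+\nu)$. For fixed $\mu\in(0,1)$ they showed that the hard edge of $X_1X_2$ is again described by a Meijer G-kernel \cite[Theorem 3.9]{AS}. In \cite{AS2} they found a transition to the Bessel kernel at $\mu\asymp1/N$. Liu \cite{Liu} treated general sequences $\mu=\mu_N$ and finite rank perturbations of the coupling, and obtained four limiting kernels. Further results on Gaussian models of this kind are due to Akemann, Checinski, Liu and Strahov \cite{ACLS} and to Silva and Zhang \cite{SZ}.

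It is natural to ask whether these limits persist for other entry distributions. The lack of such results, even for independent factors, is pointed out in the introduction of \cite{AS}. Liu conjectured that all four of his limits hold for entries with finite fourth moments; this is the second conjecture in \cite[Section 1.2]{Liu}. For a single matrix, Tao and Vu \cite{TV} proved hard edge universality assuming a finite moment of sufficiently high order, and Che and Lopatto \cite{CL} extended it to sparse matrices. Under a second moment assumption the order of magnitude of the small singular values is known, see \cite{RT,Tat,PF}. For products of independent matrices, Kopel, O'Rourke and Vu \cite{KOV} proved local universality of the complex eigenvalues under moment matching, and Vianna \cite{Via} recently treated the small eigenvalues of a ratio of two matrices. We know of no earlier hard edge limit theorem for the singular values of a product with general entries.

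Here we prove such a theorem for two factors and every strength of coupling. As in \cite{TV}, we compare the inverse matrix with a fixed corner of it, and we compute the corner by projecting a few rows onto the null space of the others. For a product there are two null spaces, and the corner depends on the angles between them. We follow these angles as the rows are added one by one, much as for random determinants in Girko's method of perpendiculars, see \cite{NV}. Related questions about eigenvectors of Hermitian matrices are studied by resolvent methods in \cite{CEHK}.

The angles evolve through about $\log N$ scales. A second moment gives an error $o(1)$ on each scale, which is not enough. We therefore reorder the rows, so that those with the smallest entries are added last. The errors then form a Riemann sum for the tail of the second moment.

Section \ref{SecModel} defines the model and Section \ref{SecResults} states the results. The proofs occupy Sections \ref{SecFlat}--\ref{SecMain}, and Appendix \ref{App} contains a comparison lemma for Gaussian matrices.

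\section{Coupled matrices with general entries}\label{SecModel}
Let $\F$ be $\R$ or $\C$. Fix integers $\nu,m\ge0$ and put $M=N+\nu$. All laws below may depend on $N$.

\begin{defn}
Let $X,Z$ be $N\times M$ matrices over $\F$ such that the pairs $(X_{ij},Z_{ij})$ are independent. Suppose that the pairs in row $i\le m$ are copies of $(\xi_i,\zeta_i)$, and that those in the remaining, \emph{ordinary}, rows are copies of $(\xi,\zeta)=(\xi_0,\zeta_0)$. We call $X,Z$ \emph{coupled} if the following hold for $0\le i\le m$.
\begin{itemize}
\item[(A1)] The variables $\xi_i,\zeta_i$ have mean $0$ and variance $1$, and $\E\xi_i\bar\zeta_i=\rho_i\in[0,1]$. If $\F=\C$, then also $\E\xi_i^2=\E\zeta_i^2=\E\xi_i\zeta_i=0$.
\item[(A2)] The variables $|\xi_i|^2+|\zeta_i|^2$ are uniformly integrable as $N$ varies.
\item[(A3)] With $\rho=\rho_0$ and $\gamma=1-\rho^2$, for every $\eta>0$,
$$\E\bigl[\,|\zeta-\rho\xi|^2;\ |\xi|^2+|\zeta|^2>\eta N\bigr]=o(\gamma+1/N).$$
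\end{itemize}
We write
$$Y=XZ^*,\qquad w=\gamma N,\qquad \theta=\sqrt{1+w}.$$
\end{defn}

Since $\E|\zeta-\rho\xi|^2=\gamma$, assumption (A3) is a Lindeberg condition on the difference of the two matrices. It follows from (A2) if $\gamma$ stays away from $0$, and it is trivial if $\gamma=0$.

\begin{prop}\label{PropExamples}
\textup{(a)} Let $a,b$ be centred complex random variables, with a fixed joint law, having the same second moments as two independent standard complex Gaussians. Let the pairs $(A_{ij},B_{ij})$ in \eqref{model} be independent copies of $(a,b)$, and let $\mu=\mu_N\in[0,1]$ be arbitrary. Then $X_1X_2=\frac{1+\mu}2XZ^*$, where $X,Z$ are coupled, $m=0$, $\rho=\frac{1-\mu}{1+\mu}$ and $\gamma=\frac{4\mu}{(1+\mu)^2}$.

\textup{(b)} If \textup{(A1)} holds and the $|\xi_i|^4+|\zeta_i|^4$ are uniformly integrable, then $X,Z$ are coupled.
\end{prop}
\begin{proof}
In (a) take $\xi,\zeta=(a\mp i\sqrt\mu\,b)/\sqrt{1+\mu}$. The Cauchy--Schwarz inequality gives $|\xi|^2,|\zeta|^2\le|a|^2+|b|^2$ and $|\zeta-\rho\xi|^2\le\gamma(|a|^2+|b|^2)$. In (b), Markov's inequality shows that the left side of (A3) is $o(1/N)$.
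\end{proof}

We denote the Euclidean, operator and Hilbert--Schmidt norms by $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_2$. For an index set $I$, the matrix $X_I$ consists of the rows in $I$. The constants $c,C$ and those in $\lesssim$ do not depend on $N$. The symbols $O_P,o_P$ refer to bounds in probability, and w.h.p.\ means with probability tending to one.

\section{Statement of results}\label{SecResults}
Throughout, $X,Z$ are coupled and $w\to w_\infty\in[0,\infty]$.

\subsection{Universality at the hard edge}
Let $d_0,\dots,d_m>0$ depend on $N$, and put
\begin{equation}\label{defH}
H=\theta\,DY^{-1}D,\qquad D=\diag\bigl(d_1,\dots,d_m,\,d_0N^{-1/2},\dots,d_0N^{-1/2}\bigr),
\end{equation}
with the convention $Y^{-1}=0$ if $Y$ is singular. The basic case is $m=0$, $d_0=1$, where $H=\theta Y^{-1}/N$. The weights allow the exceptional rows to have other variances.

\begin{thm}\label{ThmMain}
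Suppose that $\rho_1,\dots,\rho_m$ and $d_0,\dots,d_m$ have finite limits. Then $Y$ is invertible w.h.p., and the sequence $s_1(H)\ge s_2(H)\ge\cdots$ of singular values of $H$, continued by zeros, converges in distribution in the supremum norm. The limit law depends only on $\F$, $\nu$, $w_\infty$ and the limits of $\rho_1,\dots,\rho_m,d_0,\dots,d_m$. In particular, it is the same as for Gaussian entries.
\end{thm}

To identify the limits, let $\F=\C$ and $\mu=\mu_N\in(0,1]$. Suppose that $\rho=\frac{1-\mu}{1+\mu}$ and $\rho_1,\dots,\rho_m<1$, and put $\rho_i=\rho$ for $i>m$. Liu's model is
\begin{equation}\label{liu}
X_1=\Sigma^{1/2}X,\qquad X_2=Z^*\Sigma^{1/2},\qquad \Sigma=\frac{2\mu}{1+\mu}\diag\Bigl(\frac1{1-\rho_i^2}\Bigr)_{i=1}^N .
\end{equation}
In his notation $\rho_i=\delta_i/\alpha$; complex $\delta_i$ reduce to this case on multiplying the rows of $Z$ by phases. For Gaussian entries, \cite[Theorem 1.3]{Liu} with $\kappa=0$ states the following. In each regime of the table, the correlation kernel of the rescaled squared singular values $y_l$ of $X_1X_2$ converges, up to conjugation, locally uniformly on $(0,\infty)^2$.

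\medskip
\begin{center}
\begin{tabular}{lllll}
 & coupling & rows $i\le m$ & points & kernel\\ \hline
(i) & $\mu N\to\infty$ & arbitrary & $Ny_l/\mu$ & $K_{\rm I}$\\
(ii) & $\lim\mu N\in(0,\infty)$ & $1-\rho_i^2\to\pi_i\in(0,1)$ & $(1+\mu)^2y_l/(4\mu^2)$ & $K_{\rm II}$\\
(iii) & $\mu N\to0$ & $1-\rho_i^2=4\mu N\pi_i$, $\pi_i>0$ & $4N^2y_l$ & $K_{\rm III}$\\
(iv) & $\mu N\to0$, $m\ge1$ & $1-\rho_i^2\to\pi_i\in(0,1)$ & $y_l/(4\mu^2)$ & $K_{\rm IV}$
\end{tabular}
\end{center}
\medskip

\noindent Here $K_{\rm II}$ is the critical kernel, $K_{\rm III}$ is a perturbed Bessel kernel, and $K_{\rm IV}$ is the kernel of a finite coupled product. The kernel $K_{\rm I}$ defines the same process as the Meijer G-kernel of \cite[Theorem 3.9]{AS},
$$
K_\nu(x,y)=\int_0^1G^{1,0}_{0,3}\Bigl(\begin{matrix}-\\0,-\nu,0\end{matrix}\Bigm|ux\Bigr)\,
G^{2,0}_{0,3}\Bigl(\begin{matrix}-\\\nu,0,0\end{matrix}\Bigm|uy\Bigr)\,du .
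$$

\begin{cor}\label{CorLiu}
Let $X,Z$ in \eqref{liu} be any complex coupled matrices. In each of the regimes \textup{(i)--(iv)}, the rescaled points converge in distribution, vaguely on $[0,\infty)$, to the determinantal process with the kernel shown. In particular, consider the model \eqref{model} with any entries of finite variance as in Proposition \ref{PropExamples}(a). If $\mu N\to\infty$, then the points $Ny_l/\mu$ converge to the process with kernel $K_\nu$.
\end{cor}

This proves Liu's conjecture, read as a statement about point processes, since there is no kernel at finite $N$ for general entries. Taking $Z=X$ gives a result for one matrix.

\begin{cor}\label{CorOne}
Let $X$ be an $N\times N$ matrix whose entries are independent copies of a fixed $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$. Then for $t\ge0$,
$$
\lim_{N\to\infty}\Prob\bigl(Ns_{\min}(X)^2\le t\bigr)=
\begin{cases}1-e^{-t/2-\sqrt t},&\xi\text{ real},\\ 1-e^{-t},&\xi\text{ complex with }\E\xi^2=0.\end{cases}
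$$
\end{cor}

\begin{rem}
When the entry laws depend on $N$, some uniformity is needed. Without (A2), the entries could vanish with probability $1-N^{-3}$. Nor can (A3) be omitted, even if the fourth moments are bounded. To see this, fix $w$ and $L$, let $\xi$ be complex Gaussian, and put $\zeta=\rho\xi+\sqrt\gamma\,b$. Here $b$ is independent of $\xi$ and rotation invariant, with $|b|=LN$ with probability $(LN)^{-2}$ and $b=0$ otherwise. Then (A1) holds and $\E|\zeta|^4$ is bounded. On an event independent of $X$, whose probability tends to $e^{-1/L^2}$, we have $Y=\rho XX^*$, so $Ns_{\min}(Y)$ is of order one. For Gaussian entries, on the other hand, $Ns_{\min}(Y)\to\infty$ in probability whenever $w\to\infty$, by Theorem \ref{ThmMain}. Universality therefore fails for large $w$ and $L$.
\end{rem}

Unlike \cite{TV}, we obtain no rate of convergence. For two real factors we do not identify the limit law.

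\subsection{Null spaces and the inverse matrix}
Given two $k$-dimensional subspaces of $\F^M$, we can choose $M\times k$ isometries $U,V$ onto them such that $V^*U=T=\diag(t_1,\dots,t_k)$ with $1\ge t_1\ge\dots\ge t_k\ge0$. We call $T$ their \emph{overlap}. The $t_a$ are the cosines of the principal angles.

\begin{thm}\label{ThmAngles}
Consider the null spaces of the last $M-K$ rows of $X$ and of $Z$. Let first $N\to\infty$ and then $K\to\infty$. With probability tending to one both spaces have dimension $K$, and, in probability,
\begin{align}
\sum_a(1-t_a^2)&\to w_\infty,& \max_a(1-t_a^2)&\to0&&\text{if }w_\infty<\infty,\label{close}\\
\frac w{K^2}\sum_at_a^2&\to1,& \frac w{K^2}\max_at_a^2&\to0&&\text{if }w_\infty=\infty.\label{far}
\end{align}
\end{thm}

The proof also gives a bound in the mean. Let $P^{ij},Q^{ij}$ be the orthogonal projections onto the null spaces of the ordinary rows other than $i,j$, in $X$ and in $Z$ respectively.

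\begin{prop}\label{PropPairs}
If $w_\infty=\infty$, there is a random set $I_0\supset\{1,\dots,m\}$ of size $o(N)$ such that, on the event that $X$ and $Z$ have rank $N$,
$$\sum_{i,j\notin I_0,\ i\ne j}\Tr(P^{ij}Q^{ij})=O_P(N^2/w).$$
\end{prop}

Theorem \ref{ThmAngles} determines the corners of the inverse.

\begin{prop}\label{PropCorner}
Suppose that $\rho_1,\dots,\rho_m$ converge. Then $Y$ is invertible w.h.p. For each $p$, the upper left $p\times p$ corner of $\theta Y^{-1}$ converges in distribution, to a law depending only on $\F,\nu,w_\infty$ and the limits of $\rho_1,\dots,\rho_m$. Moreover $\|Z^*Y^{-1}X\|_2=O_P(\sqrt N)$, and for each fixed $i$ the vectors
$$f_i=X^*(Y^*)^{-1}e_i,\qquad \tilde f_i=Z^*Y^{-1}e_i$$
have norm $O_P(1)$.
\end{prop}

To pass from corners to the whole inverse we need to know that a small set of coordinates cannot carry much of its mass. The next statement is a form of delocalisation for approximate null vectors; compare the no-gaps delocalisation of \cite{RV}.

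\begin{prop}\label{PropFlat}
For every $\eps>0$ there are $\delta,C_\eps>0$ such that w.h.p.\ the following holds. For every matrix $E$ with $N$ rows and every set $I$ with $|I|\le\delta N$,
\begin{equation}\label{flat}
\|E_I\|_2\le\eps\|E\|_2+C_\eps N^{-1/2}\|X^*E\|_2 .
\end{equation}
The same is true with $Z$ in place of $X$.
\end{prop}

The hypotheses pass to subsequences, so in the proofs we may assume that $\gamma$ converges.

\section{Proof of Proposition \ref{PropFlat}}\label{SecFlat}
Call a random variable \emph{spread} if its law dominates $\frac14\pi$, for some probability measure $\pi$ on $\{|z|\le C_0\}$ with variance at least $\frac12$. By (A2) we can fix $C_0$ so that every entry is spread. The same holds, for large $N$, for any law that dominates one half of the law of an entry conditioned on an event of probability $1-o(1)$. We generate a spread variable by first tossing a coin: with probability $\frac14$ the variable is \emph{selected}, and it is then drawn from $\pi$.

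\begin{lem}\label{LemSmall}
Let $x$ have independent coordinates, and let $\|B\|\le1$.

\textup{(a)} If $|x_j|\le2C_0$ and $v\le\sum_j\Var(x_j)|Be_j|^2$, then $\Prob(|Bx+u|^2\le v/4)\le Ce^{-cv}$ for every vector $u$.

\textup{(b)} If the $x_j$ are spread, then $\sum_{j\ \rm selected}|Be_j|^2\ge\|B\|_2^2/8$ with probability at least $1-e^{-\|B\|_2^2/32}$, and $\Prob(|Bx|^2\le\|B\|_2^2/64)\le Ce^{-c\|B\|_2^2}$.
\end{lem}
\begin{proof}
The function $|Bx+u|$ is convex and $1$-Lipschitz. By Talagrand's inequality \cite[Theorem 2.1.13]{Tao} it has subgaussian tails about its median, and hence about its root mean square, which is at least $\sqrt v$. This proves (a). The first claim in (b) is Hoeffding's inequality. The second follows from (a) after conditioning on the coins and on the unselected coordinates.
\end{proof}

It suffices to prove \eqref{flat} for a single column $y$ and for $|I|=\lfloor\delta N\rfloor$. Fix a small $\eta>0$. The Marchenko--Pastur law holds under the Lindeberg condition \cite[Theorem 3.10]{BS}. So w.h.p.\ $X^*X$ has at least $\eta N/2$ eigenvalues in $[0,\eta^2N]$. The same is then true of every $X_{I^c}^*X_{I^c}$. Let $\Pi$ be the spectral projection of the latter matrix for this interval. We claim that, given $X_{I^c}$ with $\operatorname{rank}\Pi\ge\eta N/2$,
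\begin{equation}\label{tall}
|\Pi X_I^*y|\ge\tfrac1{24}\sqrt{\eta N}\,|y|\quad\text{for all }y\in\F^I,
\end{equation}
except with probability at most $CN(C/\eta)^{\delta N}e^{-c\eta N}$. The argument uses a net that tolerates an arbitrary shift, in the spirit of \cite{Tik}.

By Lemma \ref{LemSmall}(b), outside an event of probability $Ne^{-c\eta N}$, the selected positions $j$ of each row of $X_I$ satisfy $\sum_j\Pi_{jj}\ge\eta N/16$. Condition on the coins and on the unselected entries. Then $X_I=F+W$, where $F$ is fixed and $W$ has independent, centred, bounded entries. Thus $\|W\|\le C_1\sqrt N$ with probability at least $1-Ce^{-N}$ \cite[Corollary 2.3.5]{Tao}. Under this bound, \eqref{tall} holds for the unit vectors with $|\Pi F^*y|>(C_1+1)\sqrt N$.

The other unit vectors form a set of diameter $O(\sqrt N)$ in the norm $C_1\sqrt N|y|+|\Pi F^*y|$, and this norm dominates $|\Pi X_I^*y|$. The set therefore has a $\frac1{24}\sqrt{\eta N}$-net, in this norm, of size at most $(C/\eta)^{\delta N}$. At a point of the net, Lemma \ref{LemSmall}(a), applied to the entries of $W^*$ with $v=\eta N/32$, gives $|\Pi X_I^*y|\ge\frac1{12}\sqrt{\eta N}$ except with probability $Ce^{-c\eta N}$. This proves the claim.

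If $\delta$ is small in terms of $\eta$, a union bound shows that w.h.p.\ \eqref{tall} holds for all $I$. Then for $y\in\F^N$,
$$\tfrac1{24}\sqrt{\eta N}\,|y_I|\le|\Pi X^*y|+|\Pi X_{I^c}^*y_{I^c}|\le|X^*y|+\eta\sqrt N\,|y|.$$
It remains to take $24\sqrt\eta\le\eps$. \qed

\section{Proof of Theorem \ref{ThmAngles} and Proposition \ref{PropPairs}}\label{SecAngles}
In this section we work with a fixed set of $n\ge M-\sqrt M$ ordinary rows. A row means a row of $X$ together with the corresponding row of $Z$.

\subsection{Ordering the rows}
Put $\omega=(\xi,\zeta)$. Enlarging the probability space, attach to each pair of entries, independently, a uniform variable $u\in(0,1)$ such that $|\omega|^2=\varphi(u)$ with $\varphi$ non-increasing. Let $r_1=\lfloor\frac14\log M\rfloor$. For integers $1\le r\le r_1$ put $h_r=r$ and $a_r=\varphi(r/M)/M$. The key consequence of (A2) is
\begin{equation}\label{riemann}
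r_1a_{r_1}\le\sum_{r=1}^{r_1}a_r\le\int_0^{r_1/M}\varphi(u)\,du\longrightarrow0 .
\end{equation}
Let $a_0\to0$ so slowly that (A3) holds with $\eta=a_0$ and that $h_0=M\,\Prob(|\omega|^2>a_0M)\to0$. Then let the integer $r_0\le r_1/2$ tend to infinity so slowly that $r_0(a_0+\sqrt{h_0})\to0$.

Let $\lambda_r$ be the law of $\omega$ given $u>h_r/M$, and let $\E_r$ be the corresponding expectation. Under $\lambda_r$,
\begin{equation}\label{light}
|\omega|^2\le a_rM,\qquad M|\E_r\omega|^2\lesssim h_r,
\end{equation}
where the second bound follows from the Cauchy--Schwarz inequality. By (A2) the second moments change by $o(1)$, uniformly in $r$. The modulus $\varrho$ of the correlation coefficient under $\lambda_r$ satisfies $1-\varrho^2=\min_z\Var_r(\zeta-z\xi)/\Var_r\zeta$. Hence
\begin{equation}\label{corr}
\varrho=\rho+o(1),\qquad1-\varrho^2\le2\gamma,\qquad\text{and}\quad1-\varrho^2=\gamma+o(\theta^2/N)\ \text{ if }r=0.
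\end{equation}
For the last claim, note that $\Var_0(\zeta-\rho\xi)=\gamma+o(\theta^2/N)$ by (A3), while $\Cov_0(\zeta-\rho\xi,\xi)=o(\sqrt\gamma)$ by (A2).

Give each row an independent mark. It equals $r$ with probability $e^{-r}$ for $r_0\le r\le r_1$, equals $*$ with probability $e^{-r_0}$, and equals $0$ otherwise. A row has \emph{type} $r\in\{0,r_0,\dots,r_1\}$ if its mark is $r$ and all its variables $u$ exceed $h_r/M$. All other rows have type $*$. Given the types, the rows are independent, and a row of type $r$ has independent entries with law $\lambda_r$.

Moreover, \emph{every entry is spread given the types and all the other pairs of entries}. Indeed, consider the probability of a given type as a function of one pair of entries. It is constant on $\{u>r_1/M\}$, and elsewhere it is at most $e^{r_0}$ times this constant. So the conditional law of the pair dominates $\frac12\lambda_{r_1}$.

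Order the rows by type as $*,0,r_0,r_0+1,\dots,r_1$. \emph{Level} $k\ge M-n$ refers to the null spaces of the first $M-k$ rows of $X$ and $Z$ in this order. We write $P_k,Q_k$ for the orthogonal projections onto them, and $\tau_k=\Tr(P_kQ_k)$. \emph{Step} $k$ leads from level $k$ to level $k-1$, and has the type of the row it adds.

By Chebyshev's inequality, w.h.p.\ there are $\asymp Me^{-2r}$ rows of each type $r\ge r_0$. By Markov's inequality, w.h.p.\ there are $o(M)$ rows of type $*$. We discard the complementary event. Then
\begin{equation}\label{ranges}
k\gtrsim Me^{-2r_0},\qquad k\asymp Me^{-2r},\qquad k\lesssim\sqrt M
\end{equation}
for steps of type $0$, of type $r\in[r_0,r_1)$, and of type $r_1$, respectively.

Let $I$ be the set of rows of type $*$, and let $k_*=M-|I|$. Apply \eqref{flat} with $\eps=\frac12$ to vectors supported on $I$. It shows that w.h.p.\ all $|I|$ singular values of $X_I$ and of $Z_I$ are at least $c\sqrt N$. Hence
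$$k_*-\tau_{k_*}=\|(1-Q_{k_*})P_{k_*}\|_2^2\lesssim N^{-1}\|Z_IP_{k_*}\|_2^2\le N^{-1}\|Z_I-\rho X_I\|_2^2 .$$
The last squared norm has expectation at most $nM\bigl(\gamma-\Prob(\text{type }0)\,\E_0|\zeta-\rho\xi|^2\bigr)=o(N\theta^2)$. So
\begin{equation}\label{start}
k_*-\tau_{k_*}=o_P(\theta^2).
\end{equation}
In the rest of this section we condition on the types.

\subsection{Delocalisation of the null spaces}
Let $\one=(1,\dots,1)^t\in\F^M$.

\begin{lem}\label{LemDeloc}
Fix any $M-k$ of the $n$ rows. Let $P$ be the projection onto their null space, in $X$ or in $Z$. With probability at least $1-M^{-4}$,
\begin{equation}\label{deloc}
\max_jP_{jj}\le C\,\frac{k+\log M}M,\qquad\frac{|P\one|^2}M\le C\Bigl(\frac{k+\log M}M\Bigr)^c .
\end{equation}
\end{lem}
\begin{proof}
Deleting rows increases $P$, so we may assume $C_2\log M\le k\le M/10$ with $C_2$ large. Fix $j$. Let $a$ be the $j$th column of the $(M-k)\times M$ matrix, and let $A$ consist of the other columns. Put
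$$\eta=k^2/M,\qquad\Theta=(AA^*+\eta)^{-1},\qquad\kappa=\eta\Tr\Theta .$$
The squared distance from $e_j$ to the orthogonal complement of the null space is $P_{jj}=\min_y(|1-a^*y|^2+|A^*y|^2)$. Choosing $y=\Theta a/a^*\Theta a$ gives $P_{jj}\le1/a^*\Theta a$. If $\kappa\gtrsim k$, then Lemma \ref{LemSmall}(b) with $B=(\eta\Theta)^{1/2}$ gives $P_{jj}\lesssim\eta/k=k/M$, except with probability $Ce^{-ck}$.

To bound $\kappa$, choose at least $M/(4k)$ disjoint blocks of $k$ rows, none of type $*$. Let $A'$ be $A$ with one block deleted, and let $\Pi=\eta(A'^*A'+\eta)^{-1}$. By interlacing, $\Tr\Pi\le\kappa+2k$. For a row $x_i^*$ of $A$ in this block, the Schur complement formula gives $1/\Theta_{ii}\le\eta+x_i^*\Pi x_i$. Given $A'$, the variables $x_i^*\Pi x_i$ are independent, and by \eqref{light} their means are $O(\Tr\Pi+\log M)$. By the inequalities of Markov and Hoeffding, at least half of them are $O(\Tr\Pi+k)$, except with probability $e^{-ck}$. Summing over the blocks gives $\kappa\gtrsim\eta M/(\kappa+k)=k^2/(\kappa+k)$, and so $\kappa\gtrsim k$. A union bound proves the first inequality, with failure probability at most $M^{-6}$.

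For the second, expose the rows one at a time, starting with those of type $*$. Let $P$ now be the projection after $M-l$ rows, where $k<l\le M/2$. Stop if $\Tr P>Cl$; by the first part this has total probability at most $M^{-5}$. Put $v=P\one/|P\one|$. The next row $x^*$ multiplies $|P\one|^2$ by $1-|v^*x|^2/|Px|^2$ if $Px\neq0$, and leaves it unchanged otherwise.

We have $|v^*x|\ge c$ with probability at least $c$. This follows from the first claim of Lemma \ref{LemSmall}(b) with $B=v^*$, and from the Paley--Zygmund inequality in the selected coordinates. Also $\E|Px|^2\lesssim l$. So the factor is at most $1-c/l$ with probability at least $c$, and its $k$th power has mean at most $1-c'k/l$. At the end of the exposure we obtain
$$\E\bigl[(|P\one|^2/M)^k;\ \text{not stopped}\bigr]\le(k/M)^{c''k}.$$
Markov's inequality completes the proof.
\end{proof}

Thus w.h.p.\ \eqref{deloc} holds at all levels, and also after any two rows are omitted.

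\subsection{Adding one row}
Consider a step $k\le k_*$ of type $r$, and condition on the earlier rows. Suppose that the two null spaces have dimension $k$ and satisfy \eqref{deloc}, and let $V^*U=T$ be their overlap. Let $x^*,z^*$ be the new rows of $X$ and $Z$. We multiply them by constants of modulus $1+o(1)$ so that their entries have variance $1$ and correlation $\varrho_k\ge0$. This does not change any null space. Put
$$\alpha=U^*x,\quad\beta=V^*z,\quad\ha=\alpha/|\alpha|,\quad\hb=\beta/|\beta|,\quad\G=\{|\alpha|^2,|\beta|^2\ge k/100\}.$$
By Lemma \ref{LemSmall}, $\Prob(\G^c)\le Ce^{-ck}$. On $\G$ the new null spaces are $U\alpha^\perp$ and $V\beta^\perp$. For $\sigma>0$ and $R=(1+\sigma T^2)^{-1}$, their overlap $T'$ satisfies
\begin{equation}\label{det}
\frac{\det(1+\sigma T'^2)}{\det(1+\sigma T^2)}=(\ha^*R\ha)(\hb^*R\hb)+\sigma|\hb^*TR\ha|^2 .
\end{equation}
This is Jacobi's formula for complementary minors. It is applied to the compression of $\bigl(\begin{smallmatrix}1&-\sqrt\sigma T\\\sqrt\sigma T&1\end{smallmatrix}\bigr)$ to $\alpha^\perp\oplus\beta^\perp$. The terms of first order in $\sigma$ give
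\begin{equation}\label{trace}
\tau_k-\tau_{k-1}=|T\ha|^2+|T\hb|^2-|\hb^*T\ha|^2 .
\end{equation}

Write $\mathbf v=(\alpha,\beta)=\E\mathbf v+\sum_j\mathbf v_j$, where $\mathbf v_j$ is the centred contribution of column $j$. The $\mathbf v_j$ are independent, $\Cov\alpha=\Cov\beta=1$, and $\Cov(\alpha,\beta)=\varrho_kT$. By \eqref{light}, \eqref{ranges} and \eqref{deloc},
$$|\mathbf v_j|^2\le\eps_kk,\qquad|\E\mathbf v|\le\eps_k,\qquad\text{where }\eps_k=C\Bigl(\frac1k+a_r\Bigl(1+\frac{\log M}k\Bigr)+b_r\Bigr).$$
Here $b_0=\sqrt{h_0}$, and $b_r=e^{-cr}$ for $r\ge r_0$. In the three cases of \eqref{ranges}, the sum of $1/k$ over the steps of one type is $O(r_0)$, $O(1)$ and $O(r_1)$ respectively. Therefore \eqref{riemann} gives, uniformly in $k,K\ge1$,
\begin{equation}\label{summable}
\eps_k\le\frac Ck+o(1),\qquad\sum_{K\le k\le k_*}\frac{\eps_k}k\le\frac CK+o(1).
\end{equation}

\begin{lem}\label{LemMoments}
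Let $g=L\mathbf v$ and $f=L'\mathbf v$, where $L,L'$ are matrices and $\|L'\|\lesssim1$. Put $[g]=\Tr\Cov g+\|L\|^2$. Then
\begin{gather}
\E|f^*g-\Tr\Cov(g,f)|^2\lesssim\eps_kk\,[g],\label{var}\\
k\,\E\bigl[\,|g|^2/|\alpha|^2;\ \G\bigr]=\Tr\Cov g+O(\eps_k[g]).\label{ratio}
\end{gather}
In \eqref{ratio} one may replace $\alpha$ by $\beta$.
\end{lem}
\begin{proof}
Write $\eps=\eps_k$, so that $1/k\le\eps\lesssim1$. Assume first that $\E\mathbf v=0$. A subscript $j$ denotes the contribution of $\mathbf v_j$, and a superscript $j$ means that $\mathbf v_j$ has been deleted. The variance of $\sum_jf_j^*g_j$ is at most $\sum_j\E|f_j|^2|g_j|^2\lesssim\eps k\,\E|g|^2$. The second moment of $\sum_{j\ne l}f_j^*g_l$ is at most $2\Tr(\Cov f\Cov g)\lesssim\E|g|^2$. This proves \eqref{var}. Expanding also gives, for any linear images $f,g$ of $\mathbf v$ or of $\mathbf v^j$,
\begin{equation}\label{four}
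\E|f|^2|g|^2\le3\,\E|f|^2\,\E|g|^2+\sum_l\E|f_l|^2|g_l|^2 .
\end{equation}

Put $h=|\alpha|^2-k$ and $h'=|\beta|^2-k$. We have
$$k\,1_\G/|\alpha|^2=1-h/k+O\bigl((h^2+h'^2)/k^2\bigr).$$
So for \eqref{ratio} it suffices, by symmetry, to show that
\begin{equation}\label{six}
\bigl|\E|g|^2h\bigr|\lesssim\eps k\,\E|g|^2,\qquad\E|g|^2h^2\lesssim\eps k^2\,\E|g|^2 .
\end{equation}
We may take $g$ to be scalar with $\E|g|^2=1$. With $p_j=\E g_j\alpha_j$ and $q_j=\E\bar g_j\alpha_j$,
$$\E|g|^2h=\sum_j\Cov(|g_j|^2,|\alpha_j|^2)+\sum_{j\ne l}(p_j^*p_l+q_l^*q_j).$$
The first sum is $O(\eps k)$. The second is $O(1)$, because $\Cov\alpha=1$ implies $|\sum p_j|\le1$ and $\sum|p_j|^2\le1$, and likewise for the $q_j$.

Next, $\E h^2\lesssim\eps k^2$ by \eqref{var}. Hence $|\E gh|^2$ and $\E(h^j)^2$ are $O(\eps k^2)$. By the Efron--Stein inequality, $\Var(gh)\le\sum_j\E|gh-g^jh^j|^2$, where
$$gh-g^jh^j=g_jh^j+(g^j+g_j)\bigl(2\operatorname{Re}\alpha_j^*\alpha^j+|\alpha_j|^2\bigr).$$
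Independence and $|\alpha_j|^2\le\eps k$ give
$$\sum_j\E|g_jh^j|^2\lesssim\eps k^2,\qquad\sum_j\E|g_j|^2|\alpha_j^*\alpha^j|^2\le\eps k,\qquad\sum_j\E|g^j+g_j|^2|\alpha_j|^4\lesssim\eps k^2 .$$
For the remaining term put $\Gamma_j=\Cov\alpha_j$, so that $\sum_j\Gamma_j=1$. By \eqref{four},
$$\sum_j\E|g^j|^2|\alpha_j^*\alpha^j|^2=\sum_j\E|g^j|^2|\Gamma_j^{1/2}\alpha^j|^2\le3k+\eps k\lesssim\eps k^2 .$$
This proves \eqref{six}.

Finally, add a mean of norm at most $\eps$ to the centred vector $\mathbf v$. This changes $f^*g$ by $O(\eps\|L\|)$ in $L^2$, which is allowed in \eqref{var}. It changes $|g|^2$ by $O(\eps(|g|^2+\|L\|^2))$, which is allowed in \eqref{ratio} because $k/|\alpha|^2$ is bounded on $\G$. It changes $h/k$ by $O(\eps(1+|\alpha|^2/k)^{1/2})$, which preserves \eqref{six} for the centred $g$, by \eqref{four}.
\end{proof}

\subsection{The evolution of the angles}
We follow the steps from level $k_*$ down to a level $K=K_N\ge M-n$ with $K\to\infty$. We stop if \eqref{deloc} fails before a step or if $\G$ fails during it, and we count the increment of that step as zero. Stopping has probability $o(1)$. Until it happens, both null spaces at level $k$ have dimension $k$.

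We use the following consequence of Doob's inequality. Suppose that adapted increments have conditional means $m_k+O(\mathcal R_k)$ and conditional second moments $O(\mathcal R_k)$, with $\mathcal R_k$ deterministic. Then all their partial sums are within $O_P(\mathcal R+\sqrt{\mathcal R})$ of those of the $m_k$, where $\mathcal R=\sum\mathcal R_k$.

\begin{lem}\label{LemClose}
If $\theta^2\ll K\ll M$, then at level $K$
$$\sum_a(1-t_a^2)=w+o_P(\theta^2),\qquad\sum_a(1-t_a^2)^2=o_P(\theta^2).$$
\end{lem}
\begin{proof}
Fix $s\in\{\frac14,\frac12\}$. Put $S=(1-T^2)^{1/2}$ and $\Phi_s=-\log\det(1-sS^2)$. We also stop if $\Phi_s>2\theta^2$. Before that, $\Tr S^2\lesssim\theta^2$. Let $F=(1-sS^2)^{-1}$ and $W=TF$; both are $1+O(S^2)$. By \eqref{det} with $\sigma=s/(1-s)$, one step adds $-\log J$ to $\Phi_s$, where
$$J=(1-s)(\ha^*F\ha)(\hb^*F\hb)+s|\hb^*W\ha|^2\asymp1 .$$
Put $\Delta=\beta-\alpha$. The pairs $(\alpha,\beta)$ and $(\alpha,\Delta)$ have the same Gram determinant with respect to $W$. Hence
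$$|\hb^*W\ha|^2=(\ha^*W\ha)\Bigl(\hb^*W\hb-\frac{\Delta^*W\Delta}{|\beta|^2}\Bigr)+\frac{|\alpha^*W\Delta|^2}{|\alpha|^2|\beta|^2}.$$
Set $A=(1-s)F+sW-1=s(1-T)W$ and $q=(|S\alpha|^2+|S\beta|^2+|\Delta|^2)/k$. On $\G$ we obtain
$$\log J=\Lambda+O\Bigl(q^2+\frac{|\alpha^*W\Delta|^2}{k^2}\Bigr),\qquad
\Lambda=\ha^*A\ha+\hb^*A\hb-s\,\frac{\Delta^*W\Delta}{|\beta|^2}=O(q).$$
Since $\log J$ is bounded, $(\log J)^2$ is also at most a constant times this error term.

Now $\Cov\Delta=2(1-\varrho_kT)$, which has trace $O(\theta^2)$ by \eqref{corr}, and $\Cov(\Delta,\alpha)=\varrho_kT-1$. So by \eqref{var} the error term has mean $O(\mathcal R_k)$, where
$$\mathcal R_k=\eps_k\theta^2/k+\theta^4/k^2 .$$
By \eqref{ratio},
\begin{align*}
\E[\Lambda;\G]&=\frac{2s}k\Tr W\bigl((1-T)-(1-\varrho_kT)\bigr)+O(\mathcal R_k)\\
&=-\frac{2s(1-\varrho_k)}k\Tr WT+O(\mathcal R_k)=-s(1-\varrho_k^2)+O(\mathcal R_k).
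\end{align*}
By \eqref{summable}, $\sum_{k>K}\mathcal R_k=o(\theta^2)$. All but $o(M)$ steps have type $0$, so \eqref{corr} gives $\sum_{k>K}(1-\varrho_k^2)=w+o(\theta^2)$. Together with \eqref{start}, this shows that w.h.p.\ we never stop, and that $\Phi_s=sw+o_P(\theta^2)$ at level $K$. The lemma follows, since $2\Phi_{1/2}-4\Phi_{1/4}\ge\frac18\Tr S^4$ and $\Phi_s=s\Tr S^2+O(\Tr S^4)$.
\end{proof}

\begin{lem}\label{LemMiddle}
If $w\to\infty$ and $M-n\le\sqrt w$, there is a level $k_2$ with $\sqrt w\ll k_2\ll w$ such that $\tau_{k_2}=(1+o_P(1))\,k_2^2/w$.
\end{lem}
\begin{proof}
Let $k\ge\sqrt w$ and $t=\tau_k/k$. By \eqref{var}, the quantities $|\alpha|^2$, $|\beta|^2$, $|T\alpha|^2$, $|T\beta|^2$, $\beta^*T\alpha$, divided by $k$, are within $O(\sqrt{\eps_k})$ in $L^2$ of $1,1,t,t,\varrho_kt$. The increment \eqref{trace} is bounded. It therefore equals $2t-\rho^2t^2$ up to an error that is $o(1)$ in $L^1$, uniformly in $k$. The function
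$$\bar\tau_k=\frac{k^2}{w+\rho^2k}$$
satisfies the same recursion with error $O(1/w)$. Subtracting the two recursions gives
$$\tau_{k-1}-\bar\tau_{k-1}=\Bigl(1-\frac2k+\frac{\rho^2(\tau_k+\bar\tau_k)}{k^2}\Bigr)(\tau_k-\bar\tau_k)+\text{error}.$$
The first factor lies in $[0,1]$, and the error has $L^1$ norm at most $\epsilon_N$, for some $\epsilon_N\to0$.

We choose a starting level $k_1$ with $\epsilon_Nk_1=o(w)$ and $\tau_{k_1}-\bar\tau_{k_1}=o_P(w)$. If $\lim\gamma>0$, then $w\asymp M$, and we take $k_1=k_*$ and use \eqref{start}. If $\gamma\to0$, we take $w\ll k_1\ll M$ with $k_1/w$ growing slowly. Then $\bar\tau_{k_1}=k_1-w+o(w)$, and we use Lemma \ref{LemClose}. In both cases
$$\max_{\sqrt w\le k\le k_1}|\tau_k-\bar\tau_k|=o_P(w).$$
Now let $k_2/w\to0$ sufficiently slowly.
\end{proof}

\begin{lem}\label{LemFar}
Suppose that $w\to\infty$ and $K\le\sqrt w$. Then w.h.p.\ $\tau_k\le Ck^2/w$ for all $K\le k\le k_2$, and \eqref{far} holds at level $K$.
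\end{lem}
\begin{proof}
Fix $s\in\{1,2\}$. Put $\sigma_k=sw/k^2$, and let $\Psi_k=\log\det(1+\sigma_kT^2)$ at level $k$. Since $\sigma_{k_2}\to0$, Lemma \ref{LemMiddle} gives $\Psi_{k_2}=s+o_P(1)$. We also stop if $\Psi_k>3$. Before that, $\tau_k\le e^3k^2/w$, and the matrix $A=\sigma_{k-1}T^2(1+\sigma_{k-1}T^2)^{-1}$ has trace $O(1)$.

Replacing $\sigma_k$ by $\sigma_{k-1}$ adds $\frac2k\Tr A+O(k^{-2})$ to $\Psi_k$. By \eqref{det}, the new row then adds $\log J$, where
$$J=(1-\ha^*A\ha)(1-\hb^*A\hb)+|\hb^*(A-A^2)^{1/2}\ha|^2\asymp1 .$$
On $\G$, both $\log J+\ha^*A\ha+\hb^*A\hb$ and $(\log J)^2$ are
$$O\Bigl(k^{-2}\bigl((\alpha^*A\alpha)^2+(\beta^*A\beta)^2+|\beta^*(A-A^2)^{1/2}\alpha|^2\bigr)\Bigr).$$
We have $(\Tr T(A-A^2)^{1/2})^2\le\tau_k\Tr A$. So by \eqref{var} this expression has mean $O(\mathcal R_k)$, where now $\mathcal R_k=\eps_k/k+1/w$. By \eqref{ratio},
$$\E[\ha^*A\ha+\hb^*A\hb;\G]=\tfrac2k\Tr A+O(\mathcal R_k).$$
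The main terms cancel, and $\sum_{K<k\le k_2}\mathcal R_k=o(1)$. Hence $\Psi_k=s+o_P(1)$ uniformly for $K\le k\le k_2$, which gives the first claim.

At level $K$ put $x_a=wt_a^2/K^2$. We have shown that $\sum\log(1+x_a)\to1$ and $\sum\log(1+2x_a)\to2$. Therefore $\sum\log\bigl(1+x_a^2/(1+2x_a)\bigr)\to0$. It follows that $\max x_a\to0$, and then that $\sum x_a\to1$.
\end{proof}

To prove Theorem \ref{ThmAngles}, take the last $n=M-K_N$ rows. Their null spaces do not depend on the order of the rows. By Lemmas \ref{LemClose} and \ref{LemFar}, the conclusion holds along every sufficiently slowly growing sequence $K_N\to\infty$. This implies the iterated limit. \qed

\subsection{Omitting two rows}
To prove Proposition \ref{PropPairs}, take all $n=N-m$ ordinary rows and $K=\lfloor\sqrt w\rfloor$. Since $\tau_k$ is monotone, Lemma \ref{LemFar} shows that w.h.p.\ $\tau_k\le C(k^2/w+1)$ at every level $k\le k_2$. Stop at the first such level at which this bound fails, or \eqref{deloc} fails with some two rows omitted, or a null space has dimension greater than $k$. The probability that we stop although $X,Z$ have rank $N$ is $o(1)$.

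Let $I_0$ consist of all indices except those of the first $M-k_2$ rows in our order. Fix distinct $i,j\notin I_0$, and define $\tau_k^{ij}$ like $\tau_k$, but with rows $i,j$ omitted. Before stopping, the corresponding null spaces have dimension $k+2$, and $\tau_k^{ij}\le\tau_k+4$. Apply \eqref{trace} and Lemma \ref{LemMoments} to these spaces, noting that $[T\alpha],[T\beta]\le2\tau_k^{ij}$. On $\G^c$ use $\tau^{ij}_{k-1}\le\tau^{ij}_k$. The conditional mean of $\tau_{k-1}^{ij}$ is then at most
$$\tau_k^{ij}\Bigl(1-\frac2{k+2}+\frac{C\eps_k}k+\frac{C\tau_k^{ij}}{k^2}\Bigr)\le\tau_k^{ij}\,\frac k{k+2}\Bigl(1+\frac{C'\eps_k}k+\frac{C'}w\Bigr).$$
By \eqref{summable}, the product of these factors over $\nu+m<k\le k_2$ is $O(k_2^{-2})$. Also $\tau_{k_2}^{ij}\lesssim k_2^2/w$. Thus $\E[\Tr(P^{ij}Q^{ij});\text{ not stopped}]\lesssim1/w$. The stopping rule does not depend on $i,j$, so we may sum over the pairs and apply Markov's inequality. \qed

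\section{Proof of Proposition \ref{PropCorner}}
We begin with two observations. Condition on the last $M-K$ rows, with $K$ fixed, and suppose that their null spaces have dimension $K$ and overlap $V^*U=T$. By Lemma \ref{LemDeloc}, w.h.p.\ all rows of $U$ and $V$ have norm $o(1)$. Let $I$ be any set of the remaining rows. By (A1), (A2) and Lindeberg's theorem, the conditional law of $(X_IU,Z_IV)$ is within $o(1)$, in the Prokhorov metric, of the law of a Gaussian pair $(G,G')$. The entries of $G$ and $G'$ are standard, and their only correlations are
\begin{equation}\label{clt}
\E\,G_{ia}\overline{G'_{ia}}=\rho_it_a\qquad(\rho_i=\rho\text{ for }i>m).
\end{equation}

Secondly, let $(G,G')$ be any such pair with at most $K$ rows, and let $\Lambda$ be positive definite. Then
\begin{equation}\label{nondeg}
G\Lambda G'^*\ \text{ is almost surely invertible}.
\end{equation}
Indeed, the support of $(G,G')$ is a linear space containing all pairs with $G=G'$. So the determinant is a nonzero polynomial on this space.

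\begin{lem}\label{LemOverlap}
Fix $k\ge\max(9,\nu+m+1)$. W.h.p.\ the null spaces of the last $M-k$ rows have dimension $k$. If $T_k$ is their overlap, then $\theta T_k$ converges in distribution to an almost surely invertible matrix, whose law depends only on $\F$, $k$ and $w_\infty$.
\end{lem}
\begin{proof}
Take $K\ge2k$ and $U,V,T$ as above, and let $I$ consist of the $K-k$ rows preceding the last $M-K$. The matrices $X_IU,Z_IV$ have full rank w.h.p., by the Gaussian approximation. The entries of $T_k$ are then the singular values of $O'^*TO$, where $O,O'$ are isometries onto their null spaces.

By Theorem \ref{ThmAngles} there are $\epsilon_K\to0$ with the following property. For large $N$, outside an event of probability $\epsilon_K$, the dimensions equal $K$ and the relations \eqref{close} or \eqref{far} hold up to errors $\epsilon_K$. This proves the claim about dimensions. It also confines $\theta T$ to a compact set, so as $N\to\infty$ we may replace $(X_IU,Z_IV)$ by $(G,G')$.

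Suppose that $w_\infty=\infty$. Then $T\to0$ as $N\to\infty$, and $G,G'$ become independent. We may take $O=\Gamma(\Gamma^*\Gamma)^{-1/2}$ and $O'=\Gamma'(\Gamma'^*\Gamma')^{-1/2}$, with independent $K\times k$ standard Gaussian matrices $\Gamma,\Gamma'$. As $K\to\infty$, both $\Gamma^*\Gamma/K$ and $\Gamma'^*\Gamma'/K$ tend to $1$. Given $\Gamma$, the rows of $\theta\,\Gamma'^*T\Gamma/K$ are independent Gaussian vectors with covariance $\theta^2\Gamma^*T^2\Gamma/K^2$, which tends to $1$ by \eqref{far}. So the entries of $\theta T_k$ converge to the singular values of a $k\times k$ standard Gaussian matrix.

Suppose that $w_\infty<\infty$. Then $\rho\to1$, so the correlations \eqref{clt} become $t_a$. Also $\|O'^*TO-O'^*O\|\le\epsilon_K$. Apply Lemma \ref{LemOU} with $x_a=-\log t_a$ and $x_a'=w_\infty/(2K)$. By \eqref{close}, $|x-x'|$ and $\sum(x_a-x_a')$ tend to $0$ as $K\to\infty$. Consider any product of traces $\Tr T_k^{2p}$. We conclude that, for large $N$, its expectation differs from a number depending only on $K,k,\F,w_\infty$ by an amount that tends to $0$ as $K\to\infty$. Hence all these expectations converge, and their limits determine the limit law of the bounded matrix $T_k$.

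Finally, $O'^*TO$ is singular exactly when $GT^{-1}G'^*$ is. By \eqref{nondeg}, the limit of $T_k$ is therefore singular with probability at most $\epsilon_K$, for every large $K$.
\end{proof}

Now let $U,V,T$ refer to the last $M-k$ rows, which form matrices $X'',Z''$. Let $X',Z'$ consist of the first $p=k-\nu$ rows. W.h.p.\ $T$ is invertible. Then so is $X''Z''^*$, and
$$\Pi:=1-Z''^*(X''Z''^*)^{-1}X''=UT^{-1}V^*,$$
since both sides are the projection onto the null space of $X''$ along the range of $Z''^*$. The Schur complement of $X''Z''^*$ in $Y$ is $S=X'\Pi Z'^*$, so
$$S/\theta=(X'U)(\theta T)^{-1}(Z'V)^* .$$
By Lemma \ref{LemOverlap}, \eqref{clt} and \eqref{nondeg}, this matrix converges in distribution to an almost surely invertible one, whose law depends only on the stated parameters. Hence $Y$ is invertible w.h.p., and the corner $\theta S^{-1}$ of $\theta Y^{-1}$ converges.

Block inversion shows that the first $p$ rows of $Y^{-1}X$ form $S^{-1}X'\Pi$, that the first $p$ columns of $Z^*Y^{-1}$ form $\Pi Z'^*S^{-1}$, and that
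$$Z^*Y^{-1}X=1-\Pi+\Pi Z'^*S^{-1}X'\Pi .$$
Here $S^{-1}=O_P(1/\theta)$, while $\Pi$, $X'\Pi$ and $\Pi Z'^*$ have rank at most $k$ and norm $O_P(\theta)$. Since $\theta\lesssim\sqrt N$, the remaining claims follow. As $k$ can be arbitrarily large, the proof is complete. \qed

\section{Proof of Theorem \ref{ThmMain} and its corollaries}\label{SecMain}
Put $B=\theta Y^{-1}$. Its law is invariant under simultaneous permutations of the ordinary row and column indices. So are the laws of the families $(|f_i|)$ and $(|\tilde f_i|)$. Proposition \ref{PropCorner} and Markov's inequality therefore give the following. For fixed $\delta$ and large $L$, with probability close to one, at most $\delta N/2$ indices satisfy $\max(|f_i|,|\tilde f_i|)>L$.

Apply \eqref{flat} for $Z$, with $\eps=\frac12$, to $E=Y^{-1}X$ and to this set of indices. The rows of $E$ are the $f_i^*$, so $\|E\|_2\le L\sqrt N+\frac12\|E\|_2+O_P(1)$. Thus $\|Y^{-1}X\|_2=O_P(\sqrt N)$, and in the same way $\|Z^*Y^{-1}\|_2=O_P(\sqrt N)$. Now apply \eqref{flat} for $Z$ to $B$, and for $X$ to $B^*$. For each $\eps$ and the corresponding $\delta$ we get
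\begin{equation}\label{Bflat}
\max_{|I|\le\delta N}\ \max\bigl(\|B_I\|_2,\|(B^*)_I\|_2\bigr)\le\eps\|B\|_2+O_P(\sqrt N).
\end{equation}

\begin{lem}\label{LemHS}
We have $\|B\|_2=O_P(N)$.
\end{lem}
\begin{proof}
We have $B_{ij}=\theta f_i^*\tilde f_j$, $Zf_i=e_i$ and $X\tilde f_j=e_j$. Hence $f_i$ lies in the range of $Q^{ij}$ and $\tilde f_j$ lies in that of $P^{ij}$, so
$$|B_{ij}|^2\le\theta^2|f_i|^2|\tilde f_j|^2\min\bigl(1,\Tr(P^{ij}Q^{ij})\bigr).$$
Take $\eps=\frac14$ in \eqref{Bflat}. Let $I$ consist of the indices with $\max(|f_i|,|\tilde f_i|)>L$, together with $I_0$ if $w_\infty=\infty$. Then $\sum_{i,j\notin I}|B_{ij}|^2=O_P(N^2)$. This is immediate if $\theta$ is bounded, and follows from Proposition \ref{PropPairs} otherwise. When $|I|\le\delta N$, the other entries contribute at most $\frac12\|B\|_2+O_P(\sqrt N)$ to $\|B\|_2$.
\end{proof}

Let $B^L$ be the matrix with entries $B_{ij}\min(1,L/|B_{ij}|)$, and put $H^L=DB^LD$.

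\begin{lem}\label{LemTrunc}
As $N\to\infty$ and then $L\to\infty$, $\|H-H^L\|\to0$ in probability.
\end{lem}
\begin{proof}
The matrix $E=B-B^L$ satisfies $|E_{ij}|\le\min(|B_{ij}|,|B_{ij}|^2/L)$. Fix $\eps\le\frac12$ and the corresponding $\delta$. At most $\delta N$ rows and $\delta N$ columns of $B$ have squared norm greater than $\|B\|_2^2/(\delta N)$. We bound their contribution to $E$ by \eqref{Bflat}. In the rest of $E$, every row and column has $\ell^1$ norm at most $\|B\|_2^2/(\delta NL)$. By Schur's test,
$$\|E\|\le2\eps\|B\|_2+\frac{\|B\|_2^2}{\delta NL}+O_P(\sqrt N).$$
Lemma \ref{LemHS} now gives $\|E\|/N\to0$. This deals with the block of $DED$ in which both indices are ordinary. The block $i,j\le m$ vanishes with probability close to one, by tightness.

Finally, let $i\le m$ and $y=B^*e_i$, so that $|X^*y|=\theta|f_i|=O_P(\sqrt N)$. By tightness and exchangeability, the set $I=\{j:|y_j|>L\}$ has at most $\delta N$ elements with probability close to one. Then \eqref{flat} gives $|y_I|\le\eps|y|+O_P(1)$. Used once with $\eps=\frac12$, this shows $|y|=O_P(\sqrt N)$. Used with small $\eps$, it shows $|y_I|/\sqrt N\to0$. This deals with row $i$ of $DED$, and the columns are treated in the same way.
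\end{proof}

Fix $L$, and expand the expectation of a product of traces $\Tr(H^{L*}H^L)^p$ as a sum over indices. Each index carries the weight $d_i^2$ if it equals $i\le m$, and the weight $d_0^2/N$ if it is ordinary. The entries of $B^L$ are bounded, so the terms in which two ordinary indices coincide contribute $O(1/N)$. By exchangeability, the other terms reduce to finitely many expectations of bounded continuous functions of a fixed corner of $B$. By Proposition \ref{PropCorner} the sum converges, and its limit depends only on the parameters listed in the theorem.

The singular values of $H^L$ lie in the set $\{s_1\ge s_2\ge\dots\ge0:\ \sum s_l^2\le CL^2\}$, which is compact in the supremum norm. On this set the power sums $\sum s_l^{2p}$, $p\ge2$, are continuous and separate points. By the Stone--Weierstrass theorem, the singular values of $H^L$ converge in distribution, to a law depending only on $L$ and on those parameters. Since $|s_l(H)-s_l(H^L)|\le\|H-H^L\|$, Lemma \ref{LemTrunc} shows that these laws are Cauchy in the Prokhorov metric as $L\to\infty$. It also shows that their limit is the limit law for $H$. Theorem \ref{ThmMain} is proved. \qed

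\begin{proof}[Proof of Corollary \ref{CorLiu}]
Take $d_0^2=1$ in regimes (i)--(iii) and $d_0^2=w$ in regime (iv). Put $d_i^2=d_0^2(1-\rho_i^2)/w$. These numbers have finite limits, and
$$H=\frac{(1+\mu)\,\theta d_0^2}{2N}\,(X_1X_2)^{-1}.$$
Since $w=4\mu N/(1+\mu)^2$, the points in the table equal $s_l(H)^{-2}$ times a factor with a positive finite limit. In regime (i) we pass to subsequences along which the $\rho_i$ converge. The map $s\mapsto\sum_{s_l>0}\delta_{s_l^{-2}}$ is continuous from sequences tending to zero, with the supremum norm, to measures on $[0,\infty)$ with the vague topology. By Theorem \ref{ThmMain}, the point processes converge to the same limit as for Gaussian entries, and this limit has no point at $0$. Locally uniform convergence of kernels implies convergence of the determinantal processes on $(0,\infty)$, so \cite[Theorem 1.3]{Liu} identifies the limit.
\end{proof}

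\begin{proof}[Proof of Corollary \ref{CorOne}]
Take $Z=X$, $\nu=m=0$ and $d_0=1$. Then $s_1(H)^{-1}=Ns_{\min}(X)^2$ w.h.p. For Gaussian entries the stated limits are due to Edelman \cite{Ede}, see also \cite[Theorem 1.1]{TV}.
\end{proof}

\appendix
\section{Gaussian matrices with column-dependent correlations}\label{App}
Let $G,G'$ be jointly Gaussian $(K-k)\times K$ matrices over $\F$ with standard entries. Suppose that the only correlations are $\E G_{ia}\overline{G'_{ia}}=e^{-x_a}$, where $x\in[0,\infty)^K$. Let $P,P'$ be the projections onto their null spaces.

\begin{lem}\label{LemOU}
Let $k\ge9$ and $K\ge2k$, and let $\phi$ be a product of traces $\Tr(PP')^p$. There is a constant $C$, depending only on $k$ and $\phi$, such that
$$|\E_x\phi-\E_{x'}\phi|\le C\Bigl(|x-x'|+\Bigl|\sum_a(x_a-x_a')\Bigr|\Bigr).$$
\end{lem}
\begin{proof}
Write $\phi=\langle\pi f(G),f(G')\rangle$, where $f(G)=P^{\otimes q}$ and $\pi$ permutes the $2q$ tensor indices. The map $\pi$ is an isometry, and $\|f(G)\|_2=k^{q/2}$. Let $\mathcal N_a\ge0$ be the Ornstein--Uhlenbeck number operator in the variables of column $a$. These operators commute, and $\E_x\phi=\langle\pi f,e^{-\sum x_a\mathcal N_a}f\rangle_{L^2}$. With $y=x-x'$, the spectral theorem gives
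$$|\E_x\phi-\E_{x'}\phi|\le k^{q/2}\Bigl\|\sum_ay_a\mathcal N_af\Bigr\|_{L^2}.$$
A permutation of the columns acts on the values of $f$ by an isometry. Hence $\langle\mathcal N_af,\mathcal N_bf\rangle$ takes one value $A$ for $a=b$ and one value $A'$ for $a\ne b$, with $|A'|\le A$. The square of the last norm is therefore $(A-A')|y|^2+A'(\sum y_a)^2$. It remains to bound $A$ uniformly in $K$.

Gaussian integration by parts gives $A\lesssim\E\|\nabla f\|_2^2+\E\|\nabla^2f\|_2^2$, where the derivatives are taken in the first column $g$ of $G$. Let $G_0$ consist of the other columns. Let $P_0$ be the projection onto its null space, and let $R=G_0^*(G_0G_0^*)^{-1}$. Then
$$P=(0\oplus P_0)+uu^*/|u|^2,\qquad u=(1,-Rg).$$
For $l=1,2$, the $l$th derivative of $f$ in $u$ has norm $O(|u|^{-l})$ as a multilinear map. Hence $\|\nabla^lf\|_2\lesssim(\|R\|_2/|Rg|)^l$.

Let $\chi$ be a standard Gaussian vector in $\F^k$, independent of $g$. Each diagonal entry of $(G_0G_0^*)^{-1}$ has the law of $|\chi|^{-2}$. By rotation invariance, $|Rg|^2$ has the law of $|g|^2|\chi|^{-2}$. Since $k\ge9$ and $K\ge2k$, we get $\E\|R\|_2^8\lesssim K^4$ and $\E|Rg|^{-8}\lesssim K^{-4}$. The Cauchy--Schwarz inequality now gives $A\lesssim1$.
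\end{proof}

\end{document}
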